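\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bmu}{\bm\mu}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Central values of $GL(2)\times GL(3)$ $L$-functions]
{The First Moment of $GL(2)\times GL(3)$ Rankin-Selberg $L$-functions:
the True Order of the Error Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic Hecke cusp form for $SL_2(\Z)$. We average
$L(1/2,f\otimes\phi)$ over the Hecke-Maass cusp forms $\phi$ for $SL_3(\Z)$ whose
parameters lie within $M=T^\theta$ of a generic point of norm $T$. Pi found a main term
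of size $T^3M^2$ with error $O(T^{5/2+\epsilon}M^2)$. We find a second main term of size
$TM^2$, and we obtain at least square-root cancellation in the remainder for every
$0<\theta<1$. Consequently $TM^2$ is the exact order of Pi's error term for
$\theta>4/15$, and for almost all centres when $\theta$ is arbitrary. Hecke twists of size
up to $T^{1-\delta}$ are allowed. As an application, a form of large weight $k$ is
determined by the central values with $\|\bmu_\phi\|\le k^{1+\epsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

A modular form can often be recovered from the central values of its twists. Luo and
Ramakrishnan \cite{LR1997} proved this for quadratic twists by evaluating a twisted first
moment, and their approach has been carried over to many other families (see for instance
\cite{Lu1999}, \cite{GHS2009}, \cite{MS2015}). Pi \cite{Pi2018} treated the twists of a
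holomorphic form $f$ by Hecke-Maass cusp forms $\phi$ for $SL_3(\Z)$. Other moments over
the same family appear in \cite{HLZ2017}, \cite{MM2021} and \cite{Li2026}. In these four
papers the continuous spectrum goes into the error term. Here we return to Pi's moment.
We show that its error term is, up to $O(T^{-A})$, the negative of the contribution of the
continuous spectrum, and we evaluate that contribution.

\medskip
The following notation is used throughout.
\begin{itemize}
\item $\bmu_\phi=(\mu_1,\mu_2,\mu_3)$ is the Langlands parameter of $\phi$, and
$3\nu_1=\mu_1-\mu_2$, $3\nu_2=\mu_2-\mu_3$, $3\nu_3=\mu_3-\mu_1$. The Hecke eigenvalues of
$\phi$ are $A_\phi(m,n)$, and
$\mathcal N_\phi=\|\phi\|^2\prod_j\cos(\frac32\pi\nu_j)$.

\item $\bmu^0=i(t^0_1,t^0_2,t^0_3)$, with real $t_j^0$ of sum zero, has large norm $T$ and
is \emph{generic}. This means that $|t^0_j|\ge c_0T$ and $|t_i^0-t_j^0|\ge c_0T$
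$(i\ne j)$ for a fixed $c_0>0$. We put $M=T^\theta$ with $0<\theta<1$ fixed. The test
function $h$ of section \ref{sec-test} localizes to distance $M$ from the Weyl orbit of
$\bmu^0$.

\item With $\spec(\bmu)=\prod_j3\nu_j\tan(\frac32\pi\nu_j)$ and
$d_\spec\bmu=\spec(\bmu)d\mu_1d\mu_2$, we set
\begin{align*}
\mathcal M(h)&=\frac1{192\pi^5}\iint_{\re\bmu=0}h(\bmu)\,d_\spec\bmu\asymp T^3M^2,\\
\mathcal S(h)&=\frac{\kappa}{8\pi^3}\iint_{\R^2}h(it+ir,it-ir,-2it)\,r\tanh(\pi r)\,dr\,dt
\asymp TM^2 .
\end{align*}
Here $\kappa>0$ is the absolute constant in the spectral measure (\ref{measure}).

\item We put
\[
\cJ=M+\sum_{j=1}^3\int_{|\tau-t_j^0|\le4M\log T}|L(\tfrac12+i\tau,f)|^2d\tau .
\]
Good's mean value theorem \cite{Go1982} gives $\cJ\ll_{f}T^\epsilon(M+T^{2/3})$.
\end{itemize}

For weights $k\equiv0\bmod4$ and $p\ll T^{16/55-\epsilon}$, Theorem 1.1 of \cite{Pi2018}
states that
\begin{equation}\label{Pi}
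\sum_\phi\frac{h(\bmu_\phi)}{\mathcal N_\phi}A_\phi(p,p)L(\tfrac12,f\otimes\phi)
=\frac{\lambda_f(p)}{p^{3/2}}\mathcal M(h)
+O\big(p^{\frac7{32}+\epsilon}T^{\frac52+\epsilon}M^2\big).
\end{equation}
(The main term there includes an oscillatory integral, which is negligible by section
\ref{sec-diag}. The condition on $t_i^0-t_j^0$ is implicit there.) We know of no later
improvement of (\ref{Pi}). We prove the following.

\begin{thm}\label{thm-main}
Let $f$ be a normalized holomorphic Hecke cusp form for $SL_2(\Z)$ of any weight, and let
$\delta>0$. Let $p$ be $1$ or a prime, with $p\le T^{1-\delta}$. Then
\[
\sum_\phi\frac{h(\bmu_\phi)}{\mathcal N_\phi}A_\phi(p,p)L(\tfrac12,f\otimes\phi)
=\frac{\lambda_f(p)}{p^{3/2}}\mathcal M(h)-c_f(p)\,\mathcal S(h)
+O_f\big(p^{\frac{39}{64}}T^\epsilon R\big),
\]
where
\[
R=\min\big\{TM\cJ^{1/2},\ T^{4/3}M^{3/4}+T^{10/9}M^{3/2}\big\}
\]
and $c_f(p)$ is the Euler product (\ref{cfp}). One has $c_f(p)=c_f(1)+O(p^{-1/2})$ and
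$c_f(1)>0$. Explicitly, with $q$ running over the primes,
\[
c_f(1)=L(\tfrac32,f)\prod_q\Big(1+\frac1{q^2}+\frac1{q^4}
-\frac{\lambda_f(q)-q^{-3/2}}{q^{5/2}}
\Big(\frac3q+\lambda_f(q)^2\big(1-\tfrac1q\big)^2\Big)\Big).
\]
\end{thm}

For every $\theta$ we have $R\ll T^{3/2+\epsilon}M$, the square root of the size of the
family. The error term is smaller than $p^{-3/2}T^3M^2$ for $p\le T^{64/81}$, and for all
$p\le T^{1-\delta}$ if $\theta\ge1/2$. Weights $k\equiv2\bmod4$ are included, since the
sign of the functional equation forces a central zero only when $\phi$ is self-dual.

\begin{cor}\label{cor-sharp}
Let $p=1$, or let $p$ be a fixed and sufficiently large prime. The error term in
(\ref{Pi}) is asymptotic to $-c_f(p)\mathcal S(h)$, and so has exact order $TM^2$, in each
of the following cases.
\begin{itemize}
\item[(a)] $\theta>4/15$.
\item[(b)] $\theta$ is arbitrary, and $\bmu^0$ avoids a subset of area
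$O(T_0^{2-\theta/2})$ in each annulus $T_0\le\|\bmu^0\|\le2T_0$.
\item[(c)] $\theta$ is arbitrary, and the single function $L(s,f)$ satisfies the
Lindel\"of hypothesis.
\end{itemize}
\end{cor}

For $\theta\le4/15$ and a prescribed centre we do not obtain the order $TM^2$
unconditionally. In that range our bound for the error in (\ref{Pi}), for fixed $p$, is
$O(T^{4/3+\epsilon}M^{3/4})$.

Theorem \ref{thm-main} rests on a formula for the moment over the whole spectrum. The
notation $\int d\Pi$ is defined in (\ref{measure}).

\begin{thm}\label{thm-exact}
Let $\delta,A>0$. Uniformly for $f$ of weight $k\le T$ and for integers
$1\le n_1,n_2\le T^{1-\delta}$,
\[
\int h(\bmu_\Pi)A_\Pi(n_1,n_2)L(\tfrac12,f\otimes\Pi)\,d\Pi
=\frac{\lambda_f(n_2)}{n_1\sqrt{n_2}}\mathcal M(h)+O(T^{-A}).
\]
\end{thm}

The uniformity in $k$ makes the determination result of \cite{Pi2018} effective.

\begin{cor}\label{cor-det}
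Let $\epsilon>0$, and let $f,f'$ be normalized Hecke cusp forms for $SL_2(\Z)$ of weight
$k\ge k_0(\epsilon)$. If $L(\frac12,f\otimes\phi)=L(\frac12,f'\otimes\phi)$ whenever
$\|\bmu_\phi\|\le k^{1+\epsilon}$, then $f=f'$.
\end{cor}

Section 2 collects the tools. It also contains a truncation lemma for the Kuznetsov
transforms, which we prove by difference equations in $\bmu$. Section 3 contains the
proofs of the results above. We balance the approximate functional equation so that every
Kloosterman term is negligible. (An unbalanced approximate functional equation is also
used in \cite{Li2026}, to shorten the sum that carries the root number.) The second main
term comes from the maximal Eisenstein series, which are also responsible for the lower
bound in the $GL(3)$ large sieve in \cite{BB2019}.

\section{Preliminaries}

The letters $\epsilon$ and $A$ denote arbitrarily small and arbitrarily large positive
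constants, which may change from line to line. A quantity is \emph{negligible} if it is
$O(T^{-A})$. Implied constants may depend on $\epsilon,A,\delta,\theta,c_0$ and on the
constant $A_0$ below. They depend on $f$ only in statements concerning Theorem
\ref{thm-main} and Corollary \ref{cor-sharp}.

We integrate by parts in the following form \cite[Lemma 8.1]{BKY2013}. Suppose that $u$ is
supported on an interval of length $O(1)$ and $u^{(j)}\ll\rho^{-j}$. Suppose that on this
interval $|\varphi'|\ge\Lambda$ and $\varphi^{(j)}\ll\Lambda_2$ for $j\ge2$, where
$\Lambda_2\ge1$. Then
\begin{equation}\label{ibp}
\int u(x)e^{i\varphi(x)}dx\ll(\Lambda\rho)^{-A}+\big(\Lambda/\sqrt{\Lambda_2}\big)^{-A}.
\end{equation}

\subsection{Automorphic forms for $SL(3,\Z)$}
We follow \cite{Bu2016} and \cite[\S3]{BB2020}. The letter $\Pi$ denotes one of the
following:
\begin{itemize}
\item a Hecke-Maass cusp form $\phi$;
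\item a minimal Eisenstein series $E^{\min}_{\bmu}$ with $\re\bmu=0$, for which
$A_\Pi(1,n)=\sum_{d_1d_2d_3=n}d_1^{-\mu_1}d_2^{-\mu_2}d_3^{-\mu_3}$;
\item a maximal Eisenstein series $E^{\max}_{t,g}$ with $t\in\R$, for which
$\bmu_\Pi=(it+it_g,it-it_g,-2it)$ and
$A_\Pi(1,n)=\sum_{d_1d_2=n}\lambda_g(d_1)d_1^{-it}d_2^{2it}$.
\end{itemize}
Here and below $g$ runs over the \emph{even} Hecke-Maass cusp forms for $SL_2(\Z)$, with
spectral parameter $t_g>0$. Odd forms do not occur, because $\mathrm{diag}(-1,1,-1)$ lies
in the maximal parabolic subgroup and acts on the upper half plane as the reflection. In
all cases
\[
A_\Pi(m,n)=\sum_{d\mid(m,n)}\mu(d)\overline{A_\Pi(1,m/d)}A_\Pi(1,n/d)\ll mn .
\]
We write $a_g(t)$ for the eigenvalue of $E^{\max}_{t,g}$ at $(p,p)$. It is $1$ if $p=1$.
For $p$ prime, the bound of Kim and Sarnak \cite{KS2003} gives
\begin{equation}\label{ag}
a_g(t)=\lambda_g(p)^2+\lambda_g(p)(p^{3it}+p^{-3it})\ll p^{7/32}.
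\end{equation}

Put $\omega_g=L(1,\mathrm{Ad}^2g)^{-1}$. The measure on the spectral side of the Kuznetsov
formula is
\begin{equation}\label{measure}
\begin{split}
\int F(\Pi)d\Pi=\sum_\phi\frac{F(\phi)}{\mathcal N_\phi}
&+\frac\kappa{2\pi}\sum_g\int_\R\frac{\omega_gF(E^{\max}_{t,g})}{|L(1+3it,g)|^2}dt\\
&+\kappa'\iint_{\re\bmu=0}\frac{F(E^{\min}_{\bmu})\,|d\mu_1d\mu_2|}
{\prod_j|\zeta(1+3\nu_j)|^2}.
\end{split}
\end{equation}
The absolute constants $\kappa,\kappa'>0$ are fixed by the normalization of the Eisenstein
series, and their values play no role here. By \cite{HL1994} and \cite{HR1995} (see
\cite[\S2]{HLZ2017}),
\begin{equation}\label{edge}
\omega_g,\quad|L(1+it,g)|^{-1},\quad|\zeta(1+it)|^{-1}\ \ll\ (1+|t|+t_g)^\epsilon .
\end{equation}
Moreover $\mathcal N_\phi^{-1}$ is polynomially bounded in $\|\bmu_\phi\|$ \cite{Br2006}.

\subsection{The Kuznetsov trace formula}
\subsubsection{Integral kernels}
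For $\pm y>0$ the kernel $K_{w_4}(y;\bmu)$ is an absolute constant times
\[
\int|\pi^3y|^{-s}\Bigg(\prod_{j=1}^3\frac{\Gamma(\frac{s-\mu_j}2)}{\Gamma(\frac{1-s+\mu_j}2)}
\pm i\prod_{j=1}^3\frac{\Gamma(\frac{1+s-\mu_j}2)}{\Gamma(\frac{2-s+\mu_j}2)}\Bigg)ds .
\]
For $\bm y=(y_1,y_2)$ with signs $\epsilon_1,\epsilon_2$,
\[
K_{w_l}(\bm y;\bmu)=\iint|4\pi^2y_1|^{-s_1}|4\pi^2y_2|^{-s_2}
G(\bm s,\bmu)S^{\epsilon_1\epsilon_2}(\bm s,\bmu)\frac{ds_1ds_2}{(2\pi i)^2},
\]
where
\[
G(\bm s,\bmu)=\frac{1}{\Gamma(s_1+s_2)}\prod_{j=1}^3\Gamma(s_1-\mu_j)\Gamma(s_2+\mu_j).
\]
Write $\mathsf c_j=\cos(\frac32\pi\nu_j)$, $\mathsf s_j=\sin(\frac32\pi\nu_j)$ and
$[x]=\sin\pi x$. Up to absolute constant factors,
\begin{align*}
S^{++}&=\mathsf c_1\mathsf c_2\mathsf c_3,&
S^{+-}&=\frac{\mathsf c_2[s_1-\mu_1][s_2+\mu_2][s_2+\mu_3]}{\mathsf s_1\mathsf s_3[s_1+s_2]},\\
S^{--}&=\frac{\mathsf c_3[s_1-\mu_2][s_2+\mu_2]}{\mathsf s_1\mathsf s_2},&
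S^{-+}&=\frac{\mathsf c_1[s_1-\mu_1][s_1-\mu_2][s_2+\mu_3]}{\mathsf s_2\mathsf s_3[s_1+s_2]}.
\end{align*}
The contours follow the Barnes convention, and their unbounded parts lie far enough to the
left for absolute convergence. The integrands have no exponential growth in any variable
\cite[\S3.3]{BB2020}.

\subsubsection{The formula}
Let $H$ be Weyl invariant, holomorphic and rapidly decaying in $|\re\mu_j|\le2$, and
suppose that it vanishes on the lines $3\nu_j=\pm1$. Buttcane's formula \cite{Bu2016},
\cite[\S3.4]{BB2020} is
\begin{equation}\label{kuz}
\int H(\bmu_\Pi)\overline{A_\Pi(m_1,m_2)}A_\Pi(n_1,n_2)d\Pi
=\delta_{m_1,n_1}\delta_{m_2,n_2}\mathcal M(H)+\Sigma_4+\Sigma_5+\Sigma_l,
\end{equation}
where
\begin{align*}
\Sigma_4&=\sum_{\pm}\sum_{\substack{D_2\mid D_1\\m_2D_1=n_1D_2^2}}
\frac{\tilde S(\mp n_2,m_2,m_1;D_2,D_1)}{D_1D_2}\Phi_{w_4}\Big(\frac{\pm m_1m_2n_2}{D_1D_2}\Big),\\
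\Sigma_5&=\sum_{\pm}\sum_{\substack{D_1\mid D_2\\m_1D_2=n_2D_1^2}}
\frac{\tilde S(\pm n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\Phi_{w_5}\Big(\frac{\pm n_1m_1m_2}{D_1D_2}\Big),\\
\Sigma_l&=\sum_{\epsilon_1,\epsilon_2=\pm1}\sum_{D_1,D_2}
\frac{S(\epsilon_2n_2,\epsilon_1n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\\
&\hspace{35mm}\times
\Phi_{w_l}\Big(-\frac{\epsilon_2m_1n_2D_2}{D_1^2},-\frac{\epsilon_1m_2n_1D_1}{D_2^2}\Big).
\end{align*}
Here $\Phi_{w_4}(y)$, $\Phi_{w_5}(y)$, $\Phi_{w_l}(\bm y)$ are the integrals of
$K_{w_4}(y;\bmu)$, $K_{w_4}(-y;-\bmu)$, $K_{w_l}(\bm y;\bmu)$ against
$H(\bmu)d_\spec\bmu$ over $\re\bmu=0$. The Kloosterman sums $\tilde S$ and $S$ are those of
\cite[\S3.2]{BB2020}; their definition will not be needed. Conventions in the literature
differ by $\bmu\mapsto-\bmu$, which does not affect Lemma \ref{lem-trunc} below.

\subsection{The choice of the test function}\label{sec-test}
As in \cite{BB2020} and \cite{Pi2018}, fix a large $A_0$ and put
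\begin{align*}
h(\bmu)&=P(\bmu)^2\Big(\sum_{w}\psi\Big(\frac{w(\bmu)-\bmu^0}M\Big)\Big)^2,\\
P(\bmu)&=\prod_{0\le n\le A_0}\prod_{j=1}^3\frac{\nu_j^2-\frac19(1+2n)^2}{|\nu_j^0|^2},
\end{align*}
where $\psi(\bmu)=\exp(\mu_1^2+\mu_2^2+\mu_3^2)$ and $w$ runs over the Weyl group. By
Weyl's law and the bounds following (\ref{measure}), there is an absolute constant $C$ such
that, for every fixed $B$,
\begin{equation}\label{crude}
\int|h(\bmu_\Pi)|(1+\|\bmu_\Pi\|/T)^Bd\Pi\ll_BT^C .
\end{equation}
The $\Pi$ at distance more than $M\log T$ from the orbit of $\bmu^0$ contribute negligibly
to this integral.

Let $\mathcal B$ be the union of the six discs of radius $c_0T/10$ about the points
$w(\im\bmu^0)$. Put
\begin{align*}
\Omega(A)&=\{\bmu:\ \im\bmu\in\mathcal B,\ |\re\mu_j|\le A\},\\
E(\bmu)&=\max_w\exp\big(-\|\im(w(\bmu)-\bmu^0)\|^2/M^2\big).
\end{align*}
Let $N\in\{1,M\}$. We say that $F$ has \emph{size $Z$ at scale $N$} if, for each fixed $A$
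and all large $T$, it is holomorphic on $\Omega(A)$ and satisfies there
\[
\partial^\alpha F(\bmu)\ll_{A,\alpha}ZN^{-|\alpha|}E(\bmu)\qquad\text{for all }\alpha .
\]
We call a function $H$ as in (\ref{kuz}) \emph{admissible at scale $N$} if it has size
$T^{O(1)}$ at scale $N$ and $H\ll T^{O(1)}E$ throughout $|\re\mu_j|\le2$. For example, $h$
is admissible at scale $M$.

For admissible $H$ one has
\[
\Phi_{w_4}(y),\ \Phi_{w_5}(y)\ll T^{O(1)}|y|^{1/10},\qquad
\Phi_{w_l}(\bm y)\ll T^{O(1)}|y_1y_2|^{3/5}.
\]
This is \cite[Lemma 1]{BB2020}, whose proof uses only the holomorphy, the zeros and the
decay of the test function. As explained there, the Weil-type bounds for $\tilde S$ and $S$
then allow us to truncate (\ref{kuz}) at $D_1,D_2\le T^{B}$ with error $O(T^{-A})$, where
$B=B(A)$, provided that $m_i,n_i\le T^{10}$.

The next lemma extends the truncation statements of \cite[Lemmas 8 and 9]{BB2020} in two
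ways. The case $N=1$ allows $H$ to contain an oscillating root number, and the case $N=M$
raises the threshold in (i) from $T^3$ to $(TM)^3$. The identity (\ref{pieri}) in the proof
is a form of the known dual difference equation for Whittaker functions \cite{Ba2003},
\cite{DE2015}.

\begin{lemma}\label{lem-trunc}
Let $H$ be admissible at scale $N$. Fix $\eta,B>0$, and let
$|y|,|y_1|,|y_2|\in[T^{-B},T^B]$.
\begin{itemize}
\item[(i)] If $|y|\le(TN)^3T^{-\eta}$, then $\Phi_{w_4}(y)$ and $\Phi_{w_5}(y)$ are
negligible.
\item[(ii)] If $\min(|y_1^2y_2|,|y_1y_2^2|)\le T^{6-\eta}$, then $\Phi_{w_l}(\bm y)$ is
negligible.
\end{itemize}
\end{lemma}

\begin{proof}
For $\re\bmu=0$, take contours with real part $1/4$ up to height $\|\bmu\|+1$ and real part
$-5$ beyond that height. By Stirling's formula, each kernel times $\spec(\bmu)$ is
$\ll(T+\|\bmu\|)^{O(1)}$. We may therefore restrict the integrals to $\bmu\in i\mathcal B$.
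All sizes below are at scale $N$. The function $H\cdot\spec$ has size $T^{O(1)}$.

Let $\bm e_j$ be the $j$-th unit vector minus $\frac13(1,1,1)$. Suppose that $F$ has size
$T^{O(1)}$, and that $K$ is holomorphic and $\ll T^{O(1)}$ on $\Omega(1)$. Since $E$ is
negligible over the boundary of $\mathcal B$, Cauchy's theorem gives
\begin{equation}\label{shift}
\int_{i\mathcal B}F(\bmu)K(\bmu\pm\bm e_j)d\bmu
=\int_{i\mathcal B}F(\bmu\mp\bm e_j)K(\bmu)d\bmu+O(T^{-A}).
\end{equation}

(i) Put $z=2\pi|y|^{1/3}$. By the duplication and reflection formulas, $K_{w_4}$ is a linear
combination, with constant coefficients, of the eight functions
\[
K(\bmu)=\int z^{-3s}\prod_{j=1}^3\Gamma(s-\mu_j)e^{\pi i\sigma_j(s-\mu_j)/2}\,ds,
\qquad\sigma_j=\pm1 .
\]
They are holomorphic and $\ll T^{O(1)}$ on $\Omega(1)$. The substitution
$s\mapsto s+\frac13$ shows that $zK(\bmu-\bm e_j)$ is the same integral with the additional
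factor $i\sigma_j(s-\mu_j)$. Two of the three signs agree, say $\sigma_a=\sigma_b$, and
hence
\[
K(\bmu)=\frac{z}{i\sigma_a(\mu_b-\mu_a)}\big(K(\bmu-\bm e_a)-K(\bmu-\bm e_b)\big).
\]
Let $F$ have size $Z$ and put $\tilde F=F/(\mu_b-\mu_a)$. By (\ref{shift}), the integral
$\int FK$ changes negligibly when $F$ is replaced by
\[
-i\sigma_az\big(\tilde F(\bmu+\bm e_a)-\tilde F(\bmu+\bm e_b)\big).
\]
By the mean value theorem this function has size $Zz/(TN)\ll ZT^{-\eta/3}$. We start from
$F=H\cdot\spec$ and iterate. This proves the claim for $\Phi_{w_4}$, and the claim for
$\Phi_{w_5}$ follows on replacing $\bmu$ by $-\bmu$.

(ii) We first fix contours for $\bmu\in\Omega(1)$. The factors $[s_1-\mu_j]$ and
$[s_2+\mu_j]$ cancel some of the series of poles of $G$. In each variable we take the line
$\re s_i=-5$, with a rectangular indentation of height $2$ reaching $\re s_i=2$ around each
series of poles that survives. The only other poles are at $s_1+s_2=1,2,\dots$, and they
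occur only for the signs $+-$ and $-+$. For these signs the surviving poles in $s_1$ and in
$s_2$ belong to different indices $j$. So on the contours either $\re(s_1+s_2)\le-3$ or
$|\im(s_1+s_2)|\gg T$. Thus these are Barnes contours, and they show that $K_{w_l}$ is
holomorphic and $\ll T^{O(1)}$ on $\Omega(1)$. If $\re\bmu=0$, their translate by
$\bm v=(\frac23,\frac13)$ is a Barnes contour for each $\bmu+\bm e_j$.

We have
\[
\frac{G(\bm s+\bm v,\bmu+\bm e_j)}{G(\bm s,\bmu)}
=\frac{(s_2+\mu_j)\prod_{i\ne j}(s_1-\mu_i)}{s_1+s_2}.
\]
Lagrange interpolation of $x\mapsto s_2+x$ at the nodes $\mu_j$, evaluated at $x=s_1$, now
gives
\begin{equation}\label{pieri}
G(\bm s,\bmu)=\sum_{j=1}^3\frac{G(\bm s+\bm v,\bmu+\bm e_j)}{\prod_{i\ne j}(\mu_j-\mu_i)} .
\end{equation}
Under $(\bm s,\bmu)\mapsto(\bm s+\bm v,\bmu+\bm e_j)$, the quantities $s_1-\mu_i$,
$s_2+\mu_i$, $s_1+s_2$ and $3\nu_i$ all change by integers. Hence
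\[
r_j(\bmu)=S^{\epsilon_1\epsilon_2}(\bm s,\bmu)/
S^{\epsilon_1\epsilon_2}(\bm s+\bm v,\bmu+\bm e_j)
\]
is independent of $\bm s$. Up to sign it is a product of factors
$\tan(\frac32\pi\nu_i)^{\pm1}$. On $\Omega(A)$ these are bounded and have negligible
derivatives. It follows that
\[
K_{w_l}(\bm y;\bmu)=4\pi^2|y_1^2y_2|^{1/3}\sum_{j=1}^3
\frac{r_j(\bmu)}{\prod_{i\ne j}(\mu_j-\mu_i)}K_{w_l}(\bm y;\bmu+\bm e_j).
\]
By (\ref{shift}), a function of size $Z$ integrated against $K_{w_l}$ may be replaced by one
of size $Z|y_1^2y_2|^{1/3}T^{-2}$. Iteration settles the case $|y_1^2y_2|\le T^{6-\eta}$.
Since $G((s_1,s_2),\bmu)=G((s_2,s_1),-\bmu)$, the other case follows in the same way with
$(\frac13,\frac23)$ and $-\bm e_j$ in place of $\bm v$ and $\bm e_j$.
\end{proof}

\subsection{Rankin-Selberg $L$-functions}
Let $f$ have weight $k$ and Hecke eigenvalues $\lambda_f(n)$, so that $|\lambda_f(q)|\le2$
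for primes $q$. The function
\[
L(s,f\otimes\Pi)=\sum_{m_1,m_2\ge1}\frac{\lambda_f(m_2)\overline{A_\Pi(m_1,m_2)}}{(m_1^2m_2)^s}
\]
is entire. With $\gamma(s,\bmu)=(2\pi)^{-3s}\prod_j\Gamma(s+\frac{k-1}2-\mu_j)$, it satisfies
\[
\gamma(s,\bmu_\Pi)L(s,f\otimes\Pi)=i^k\gamma(1-s,-\bmu_\Pi)L(1-s,f\otimes\Pi^\vee)
\]
(see \cite[\S2.4]{Pi2018}). For the Eisenstein series one has
\begin{align*}
L(s,f\otimes E^{\min}_{\bmu})&=\prod_jL(s-\mu_j,f),\\
L(s,f\otimes E^{\max}_{t,g})&=L(s+2it,f)L(s-it,f\otimes g),
\end{align*}
where $L(s,f\otimes g)=\zeta(2s)\sum_m\lambda_f(m)\lambda_g(m)m^{-s}$.

Jutila's large sieve \cite{Ju2000} states that, for $1\le\Delta\le r$,
\begin{equation}\label{sieve}
\sum_{r\le t_g\le r+\Delta}\omega_g\Big|\sum_{m\le N}a_m\lambda_g(m)\Big|^2
\ll(r\Delta+N)(rN)^\epsilon\sum_{m\le N}|a_m|^2 .
\end{equation}
For $k,t,t_g\ll T$ the conductor of $L(\frac12-it,f\otimes g)$ is $O(T^4)$. So
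(\ref{sieve}) and the approximate functional equation give the standard bound
\begin{equation}\label{second}
\sum_{t_g\ll T}\omega_g|L(\tfrac12-it,f\otimes g)|^2\ll T^{2+\epsilon}.
\end{equation}
We also use the following consequence of \cite{Ba1978}: for $|\tau|\asymp T$,
\begin{equation}\label{zeta}
\int_\tau^{\tau+M}|\zeta(\tfrac12+it)|^2dt\ll T^\epsilon\cK,\qquad\cK:=M+T^{1/3}.
\end{equation}

Fix a smooth function $V_0\ge0$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.
Let $\sum a(n)n^{-s}$ be one of the entire $L$-functions of degree at most $4$ that occur
below, with spectral parameters and $\im s$ of size $O(T)$, and with $\frac12\le\re s\le1$.
Mellin inversion and a shift of the contour to the left show that its value at $s$ is
\begin{equation}\label{long}
\sum_na(n)n^{-s}V_0(n/T^{10})+O(T^{-A}).
\end{equation}
The same holds for $\zeta(s)$ when $|\im s|\asymp T$, with any smooth cutoff of length
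between $T^2$ and $T^{O(1)}$, because the pole contributes negligibly.

\subsection{The approximate functional equation}
Put $\gamma^\pm(s,\bmu)=\gamma(\frac12+s,\pm\bmu)/\gamma(\frac12,\bmu)$ and
\[
V^\pm(y,\bmu)=\frac1{2\pi i}\int_{3-i\log T}^{3+i\log T}y^{-s}\gamma^\pm(s,\bmu)e^{s^2}\frac{ds}s .
\]

\begin{lemma}\label{lem-afe}
Let $k\le T$, $T^{-1}\le U\le T$ and $\eta>0$.
\begin{itemize}
\item[(i)] Up to an error $O(T^{-A}(1+\|\bmu_\Pi\|/T)^{B})$ with $B=B(A,\eta)$,
\begin{align*}
L(\tfrac12,f\otimes\Pi)={}&\sum_{m_1^2m_2\le T^{3+\eta}U}
\frac{\lambda_f(m_2)\overline{A_\Pi(m_1,m_2)}}{m_1\sqrt{m_2}}V^+(m_1^2m_2/U,\bmu_\Pi)\\
&+i^k\sum_{m_1^2m_2\le T^{3+\eta}/U}
\frac{\lambda_f(m_2)\overline{A_\Pi(m_2,m_1)}}{m_1\sqrt{m_2}}V^-(m_1^2m_2U,\bmu_\Pi).
\end{align*}
\item[(ii)] For $y\ge T^{-1}$, the function $hV^+(y,\cdot)$ is admissible at scale $M$, and
$hV^-(y,\cdot)$ is admissible at scale $1$.
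\item[(iii)] For $T^{-1}\le y\le T^{3-\eta}$ and $\bmu\in i\mathcal B$, one has
$V^\pm(y,\bmu)=\gamma^\pm(0,\bmu)+O(T^{-A})$.
\end{itemize}
\end{lemma}

\begin{proof}
With complete sums and integrals, (i) is \cite[Theorem 5.3]{IK2004}. On $\re s=B\ge3$,
Stirling's formula gives
$\gamma^\pm(s,\bmu_\Pi)\ll(T+\|\bmu_\Pi\|)^{3B}e^{O(|s|)}$. This allows us to truncate
first the sums and then the integrals.

The functions $V^\pm$ are Weyl invariant, and they are holomorphic and
$\ll(T+\|\bmu\|)^{O(1)}$ for $|\re\mu_j|\le2$. Now let $\re s$ be bounded,
$|\im s|\le\log T$, and $\bmu$ within distance $1$ of $\Omega(A)$. Then
$|\frac k2\pm\mu_j|\asymp|\im\mu_j|\asymp T$ and $\sum_j\re\mu_j=0$. So $\gamma^\pm$ is
holomorphic there and
\[
\gamma^\pm(s,\bmu)\ll T^{3\re s}e^{O(|s|)}.
\]
The function $\gamma^+$ is $(2\pi)^{-3s}$ times a product of quotients
$\Gamma(z+s)/\Gamma(z)$, so for $\gamma^+$ the same holds within distance $M$ of
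$\Omega(A)$. Cauchy's estimates now give (ii). Part (iii) follows by moving the segment of
integration far to the left.
\end{proof}

\section{Proof of the theorems}

Let $n_1,n_2\le T^{1-\delta}$. We choose
\[
\eta=\tfrac12\min(\delta,\theta),\qquad U=T^{2\eta}n_2/n_1 .
\]
The two sums in Lemma \ref{lem-afe} then have lengths
\begin{equation}\label{lengths}
X^+=T^{3+3\eta}n_2/n_1,\qquad X^-=T^{3-\eta}n_1/n_2 .
\end{equation}
Following (\ref{measure}), write the left side of Theorem \ref{thm-exact} as
$\mathcal C+\mathcal E_{\max}+\mathcal E_{\min}$. By Lemma \ref{lem-afe}, (\ref{crude}) and
(\ref{kuz}),
\begin{equation}\label{decomp}
\mathcal C+\mathcal E_{\max}+\mathcal E_{\min}
=\mathcal D^++\mathcal D^-+\mathcal R^++\mathcal R^-+O(T^{-A}).
\end{equation}
Here $\mathcal D^\pm$ is the diagonal contribution to the sum containing $V^\pm$, and
$\mathcal R^\pm$ is the contribution of $\Sigma_4+\Sigma_5+\Sigma_l$. Sections
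\ref{sec-diag} and \ref{sec-geom} evaluate the right side of (\ref{decomp}) and prove
Theorem \ref{thm-exact}. Theorem \ref{thm-main} then follows from the formula
\begin{equation}\label{goal}
\mathcal E_{\max}+\mathcal E_{\min}=c_f(p)\mathcal S(h)+O(p^{39/64}T^\epsilon R)
\qquad(n_1=n_2=p),
\end{equation}
which we prove first.

\subsection{Estimation of the continuous spectrum}
In this subsection $f$ is fixed and $n_1=n_2=p$. In $\mathcal E_{\min}$ we apply Cauchy's
inequality in $\mu_2$ and then in $\mu_1$. This gives
\begin{equation}\label{Emin}
\mathcal E_{\min}\ll T^\epsilon\cJ(M\cJ)^{1/2}\ll T^{1+\epsilon}(M\cJ)^{1/2}.
\end{equation}

Let $I$ be the union of the three intervals $|2t+t_j^0|\le4M\log T$, so that $|t|\asymp T$
on $I$. Put
\[
h_t(r)=h(it+ir,it-ir,-2it),\qquad W(t)=\frac1{4\pi^2}\int_\R h_t(r)\,r\tanh(\pi r)dr .
\]
The function $h_t$ is even and non-negative. For $t$ in the $j$-th interval, put
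$r_0=\frac12|t_a^0-t_b^0|\asymp T$, where $\{a,b,j\}=\{1,2,3\}$. Then
\begin{equation}\label{ht}
h_t^{(\nu)}(r)\ll M^{-\nu}\big(1+\big||r|-r_0\big|/M\big)^{-A}.
\end{equation}
Up to a negligible error,
\begin{equation}\label{Emax}
\mathcal E_{\max}=\frac\kappa{2\pi}\int_IL(\tfrac12+2it,f)B(t)dt,
\end{equation}
where
\[
B(t)=\sum_g\omega_gh_t(t_g)a_g(t)\frac{L(\frac12-it,f\otimes g)}{|L(1+3it,g)|^2}.
\]

\subsubsection{A twisted moment on $GL(2)$}
Exact formulas for moments of the following type are given in \cite{HLN2020}. We need an
estimate for $|t|\asymp t_g$ that is uniform in the twist, and we prove it directly.

\begin{lemma}\label{lem-gl2}
For $t\in I$ and $\ell\le T^4$,
\begin{multline*}
\sum_g\omega_gh_t(t_g)\lambda_g(\ell)L(\tfrac12-it,f\otimes g)\\
=W(t)\zeta(1-2it)\frac{\lambda_f(\ell)}{\ell^{1/2-it}}
+O\big(T^{1+\epsilon}+\ell^{1/2}T^\epsilon(T^{1/2}+M)\big).
\end{multline*}
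\end{lemma}

\begin{proof}
By (\ref{long}) we may replace the $L$-value by
\[
\sum_{d,m}\lambda_f(m)\lambda_g(m)(d^2m)^{-1/2+it}V_0(d^2m/T^{10}).
\]
Add the two Kuznetsov formulas for $SL_2(\Z)$ \cite[Theorems 2.2 and 2.4]{Mo1997} and insert
the usual integral representations of the Bessel functions. This gives
\begin{multline*}
\sum_g\omega_gh_t(t_g)\lambda_g(m)\lambda_g(\ell)
+\frac1{2\pi}\int_\R\frac{\tau_{r}(m)\tau_{r}(\ell)}{|\zeta(1+2ir)|^2}h_t(r)dr\\
=\delta_{m,\ell}W(t)+\sum_\pm\sum_{c\ge1}\frac{S(m,\pm\ell;c)}c
\Psi^\pm\Big(\frac{4\pi\sqrt{m\ell}}c\Big).
\end{multline*}
Here $\tau_r(m)=\sum_{ab=m}(a/b)^{ir}$ and, with $C^+=\cosh$ and $C^-=\sinh$,
\begin{align*}
\Psi^\pm(y)&=\frac1{2\pi^2}\int_\R\cos(yC^\pm(\xi))\hat h(\xi)d\xi,\\
\hat h(\xi)&=\int_\R h_t(r)\,r\tanh(\pi r)e^{2ir\xi}dr .
\end{align*}
The diagonal gives the stated main term. By (\ref{long}), (\ref{edge}) and \cite{Go1982},
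the integral on the left contributes
\[
\ll T^\epsilon\int_{|r|\ll T}|L(\tfrac12-it+ir,f)L(\tfrac12-it-ir,f)|dr\ll T^{1+\epsilon}.
\]

It remains to bound the Kloosterman terms. By Weil's bound and the standard estimate
$\Psi^\pm(y)\ll T^{O(1)}y^{3/4}$, we may assume $c\le T^{O(1)}$. A smooth partition of unity
localizes $y=4\pi\sqrt{m\ell}/c$ to $y\asymp Q$, for $O(\log T)$ values of $Q$. Put
$\Delta=T/Q$, and take $\epsilon$ small in terms of $\theta$.

\emph{Step 1: localization.} By (\ref{ht}),
$\hat h(\xi)=TM\sum_\pm e^{\pm2ir_0\xi}u_0(\pm M\xi)$, where $u_0$ lies in a bounded set of
Schwartz functions. So we may cut off smoothly at $|\xi|\le T^\epsilon/M$. We apply
(\ref{ibp}) to the phases $\pm yC^\pm(\xi)\pm2r_0\xi$. It shows that $\Psi^-$ is negligible
unless $\Delta\asymp1$, and that $\Psi^+$ is negligible unless $\Delta\le T^{2\epsilon}/M$.

For $\Psi^+$ put $\xi_0=T^{-\epsilon}\Delta^{1/2}$. When $|\xi|\ge\xi_0/2$, the derivative of
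the phase is $\gg Q\xi_0\ge T^{1-2\epsilon}M^{1/2}$, and $Q\xi_0^2=T^{1-2\epsilon}$. So by
(\ref{ibp}) we may also cut off smoothly at $|\xi|\le\xi_0$.

\emph{Step 2: Voronoi summation.} For $(a,c)=1$ and $F\in C_c^\infty(0,\infty)$ one has
\cite[(4.71)]{IK2004}
\begin{multline*}
\sum_m\lambda_f(m)e\Big(\frac{am}c\Big)F(m)\\
=\frac{2\pi i^k}c\sum_n\lambda_f(n)e\Big(-\frac{\bar an}c\Big)
\int_0^\infty F(v)J_{k-1}\Big(\frac{4\pi\sqrt{nv}}c\Big)dv .
\end{multline*}
We open the Kloosterman sum and apply this to the sum over $m$. The sum over $a$ becomes a
Ramanujan sum, which is bounded by $(c,n\mp\ell)$. Write
$J_{k-1}(v)=\sum_\pm e^{\pm iv}j_\pm(v)$ with $v^\nu j_\pm^{(\nu)}(v)\ll v^{-1/2}$, and put
$x=\sqrt{n/\ell}$. The contribution of given $d,c,Q$ is then bounded by $O(1)$ sums of the
form
\begin{equation}\label{afterV}
\frac1{dc\sqrt\ell}\sum_{n\ge1}|\lambda_f(n)|\,(c,n\mp\ell)\,|\mathcal I(x)|,
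\end{equation}
where
\[
\mathcal I(x)=\frac{TM}{\sqrt{Qx}}\int u(\xi)e^{\pm2ir_0\xi}
\int\omega\Big(\frac yQ\Big)y^{2it}e^{iy\beta(\xi)}dy\,d\xi .
\]
Here $\beta(\xi)=\pm\cosh\xi\pm x$ for $\Psi^+$ and $\beta(\xi)=\pm\sinh\xi\pm x$ for
$\Psi^-$, with independent signs. The function $u$ is $u_0(\pm M\xi)$ times the cutoffs of
Step 1. The function $\omega$ has bounded derivatives and support in a fixed compact subset
of $(0,\infty)$.

\emph{Step 3: the integral.} The inner integral is $\ll Q(T+Q|\beta|)^{-A}$ unless
$|\beta|\asymp\Delta$. If $|\beta|\asymp\Delta$, we substitute $y=Tv/|\beta|$ and find that
it equals
\[
QT^{-1/2}|\beta|^{-2it}F_1(|\beta|/\Delta),\qquad F_1^{(\nu)}\ll1 .
\]
Indeed, the new phase $2t\log v\pm Tv$ does not involve $|\beta|$, so we may differentiate
under the integral sign and apply the second derivative test.

On the support of $u$ we have $\beta(\xi)=\beta(0)+o(\Delta)$. Hence only those $n$ with
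$|\beta(0)|\asymp\Delta$ matter. This means $|x-1|\asymp\Delta$ for $\Psi^+$, and
$x\asymp1$ for $\Psi^-$. For such $n$,
\[
\mathcal I(x)\ll M(TQ)^{1/2}\Big|\int u(\xi)F_1(|\beta(\xi)|/\Delta)e^{i\varphi(\xi)}d\xi\Big|,
\]
where $\varphi(\xi)=\pm2r_0\xi-2t\log|\beta(\xi)|$. We have
$\varphi''=-2t\big(\beta''/\beta-(\beta'/\beta)^2\big)$. For $\Psi^+$ the first term
dominates, since $\xi^2=o(\Delta)$. For $\Psi^-$ the second term dominates, since
$\xi=o(1)$. In both cases $|\varphi''|\asymp Q$. The amplitude has bounded variation, so the
second derivative test gives
\[
\mathcal I(x)\ll MT^{1/2}.
\]

\emph{Step 4: summation.} For $\Psi^+$ we have $0<|n-\ell|\ll\ell\Delta$. There are
$O(\ell T^{2\epsilon}/M)$ such $n$.

For $\Psi^-$ we also have the trivial bound $\mathcal I(x)\ll T$. Moreover
$\varphi'=\pm2r_0\pm2t/x+O(T^{1+\epsilon}/M)$ and $\varphi^{(\nu)}\ll T$. By (\ref{ibp}),
$\mathcal I(x)$ is negligible unless $|r_0-|t|/x|\le T^{2\epsilon}(T/M+M)$. This leaves
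$O(1+\ell T^{2\epsilon}(1/M+M/T))$ values of $n$.

These sets of $n$ do not depend on $c$ or $d$, and $n\mp\ell\ne0$ on them. So the sums over
$c$ and $d$ in (\ref{afterV}) cost only $T^\epsilon$. Apart from this factor, the total is
\begin{multline*}
\ll\ell^{1/2}T^{1/2}+\ell^{-1/2}\min(T,MT^{1/2})\Big(1+\frac\ell M+\frac{\ell M}T\Big)\\
\ll T+\ell^{1/2}(T^{1/2}+M).
\end{multline*}
This proves the lemma.
\end{proof}

\subsubsection{The weight $|L(1+3it,g)|^{-2}$}
Define $b(n)$ and $\varrho(n)$ by
\[
\sum_n\frac{b(n)}{n^s}=L(s+3it,g)L(s-3it,g)=\Big(\sum_n\frac{\varrho(n)}{n^s}\Big)^{-1}.
\]
By the Hecke relations, both sequences have the shape
\begin{equation}\label{shape}
\sum_{d^2m=n}c(d,m)\lambda_g(m),\qquad c(d,m)\ll n^\epsilon\ \text{ independent of }g .
\end{equation}
Dirichlet convolution with bounded weights preserves this shape.

We regard the $\lambda_g(\ell)$ as a basis of the abstract Hecke algebra, and we let
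$\mathcal L$ be the linear form with
\[
\mathcal L(\lambda_g(\ell))=\lambda_f(\ell)\ell^{-1/2+it}.
\]
It is multiplicative over distinct primes. We have $\mathcal L(\varrho(q))\ll q^{-1/2}$ and
$\mathcal L(\varrho(q^j))\ll1$, and $\varrho(q^j)=0$ for $j>4$. Also
$\mathcal L(a_g\varrho(p^j))\ll1$. Hence
\begin{equation}\label{rankin}
\sum_n|\mathcal L(a_g\varrho(n))|\,n^{-1/2-\epsilon}\ll1 .
\end{equation}
We define
\[
Z(t)=\zeta(1-2it)\sum_n\frac{\mathcal L(a_g\varrho(n))}n .
\]

\begin{lemma}\label{lem-B}
For $t\in I$,
\[
B(t)=W(t)Z(t)+O\Big(p^{39/64}T^\epsilon\big(TM^{1/4}+(TM)^{3/4}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $1\le Y\le TM$ and $D_g=\sum_{n\le Y}\varrho(n)/n$. By (\ref{long}), up to a negligible
error,
\[
|L(1+3it,g)|^2D_g-1=\sum_{n>Y}\frac1n\sum_{\substack{n'n''=n\\n''\le Y}}
b(n')V_0(n'/T^{10})\varrho(n'').
\]
The inner sum has the shape (\ref{shape}). Fix $d$ and a dyadic range $m\asymp N$, where
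$N\gg Y/d^2$. By (\ref{sieve}), the $L^2$-norm of this piece with respect to the weights
$\omega_gh_t(t_g)$ is
\[
\ll T^\epsilon d^{-2}(TM/N+1)^{1/2}\ll T^\epsilon d^{-1}(TM/Y)^{1/2}.
\]
We sum over $d,N\le T^{O(1)}$ and use (\ref{edge}) to obtain
\[
\sum_g\omega_gh_t(t_g)\big||L(1+3it,g)|^{-2}-D_g\big|^2\ll T^{1+\epsilon}M/Y .
\]
By Cauchy's inequality, (\ref{ag}) and (\ref{second}), we may therefore replace
$|L(1+3it,g)|^{-2}$ by $D_g$ in $B(t)$ at the cost
\begin{equation}\label{cost1}
O\big(p^{7/32}T^{1+\epsilon}(TM/Y)^{1/2}\big).
\end{equation}

Next, $a_gD_g=\sum_{\ell\le p^2Y}x_\ell\lambda_g(\ell)$ with $\sum|x_\ell|\ll T^\epsilon$.
Lemma \ref{lem-gl2} evaluates the new sum as
\[
W(t)\zeta(1-2it)\mathcal L(a_gD_g)+O\big(T^{1+\epsilon}+pY^{1/2}T^\epsilon(T^{1/2}+M)\big).
\]
By (\ref{rankin}), completing the sum over $n$ in the main term costs
$O(T^{1+\epsilon}MY^{-1/2})$, which is absorbed by (\ref{cost1}). The choice
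\[
Y=p^{-25/32}\,T^{3/2}M^{1/2}/(T^{1/2}+M)
\]
lies in $[1,TM]$ and gives the lemma.
\end{proof}

\subsubsection{The Euler product}
For a prime $q$ put
\[
X=q^{2it},\quad x=q^{-1-3it},\quad y=q^{-1+3it},\quad z=q^{-1/2+it},
\]
and write $\rho=q^{-1/2}$, $\lambda=\lambda_f(q)$. Then $Z(t)=\zeta(1-2it)\prod_qP_q(X)$.
For $q\ne p$,
\begin{align*}
P_q&=\mathcal L\big((1-\lambda_g(q)x+x^2)(1-\lambda_g(q)y+y^2)\big)\\
&=(1+x^2)(1+y^2)+xy-\lambda z(x+y)(1+xy)+(\lambda^2-1)xyz^2\\
&=1+\rho^4+\rho^8+\rho^4(X^3+X^{-3})-\lambda\rho^3(1+\rho^4)(X^2+X^{-1})+(\lambda^2-1)\rho^6X .
\end{align*}
For $q=p$ the factor $a_g$ is inserted in the argument of $\mathcal L$. By (\ref{ag}),
\begin{equation}\label{Pp}
P_p=1+R_0(x,y,z)+(p^{3it}+p^{-3it})R_1(x,y,z).
\end{equation}
Here $R_0$ is an even polynomial and $R_1$ is an odd polynomial, both with bounded degree,
bounded coefficients and no constant term. In particular $P_p$ is also a Laurent polynomial
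in $X$. We define
\begin{equation}\label{cfp}
c_f(p)=\prod_q\frac1{2\pi i}\oint_{|X|=1}
\frac{P_q(X)}{(1-\rho^2X)(1-\lambda\rho X^{-1}+\rho^2X^{-2})}\frac{dX}X .
\end{equation}

Let $L_q=(1-\lambda\rho^3+\rho^6)^{-1}$. In the Laurent expansion of the reciprocal of the
denominator, the coefficient of $X^j$ is $L_q\rho^{2j}$ for $j\ge0$, and the coefficient of
$X^{-j}$ is $L_q\rho^j(\lambda_f(q^j)-\lambda_f(q^{j-1})\rho^3)$ for $j\ge1$. So for $q\ne p$
the factor in (\ref{cfp}) is
\[
L_q\Big(1+\rho^4+\rho^8-\rho^5(\lambda-\rho^3)\big(3\rho^2+\lambda^2(1-\rho^2)^2\big)\Big).
\]
This is the formula for $c_f(1)$ in Theorem \ref{thm-main}. Since $|\lambda|\le2$, the
subtracted term is at most $5\cdot2^{-5/2}<1$ for $q=2$, and at most $8\cdot3^{-5/2}<1$ for
$q\ge3$. Hence $c_f(1)>0$. By (\ref{Pp}) the factor at $p$ is $1+O(p^{-1/2})$, and so
$c_f(p)=c_f(1)+O(p^{-1/2})$.

We shall also need the factorization
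\begin{equation}\label{factor}
Z(t)=\frac{\zeta(1-2it)\zeta(2-6it)}{L(\frac32-4it,f)}\sum_{(a,b)=1}\mathfrak z(a,b)\Big(\frac ab\Big)^{2it},
\end{equation}
where the coefficients satisfy
\begin{equation}\label{zbound}
\sum_{a,b}|\mathfrak z(a,b)|\,a^{1/2-\epsilon}\ll p^{1/2}.
\end{equation}
To prove (\ref{zbound}), note that the last series in (\ref{factor}) has local factors
$P_q(1-y^2)(1-\lambda yz+y^2z^2)^{-1}$. We use the submultiplicative norm
\[
\Big\|\sum_{j\in\frac12\Z}a_jX^j\Big\|=\sum_j|a_j|q^{(1/2-\epsilon)\max(j,0)}.
\]
Then $\|x\|=q^{-1}$ and $\|y\|,\|z\|\le q^{-1/4-\epsilon/2}$. For $q\ne p$ we have
$P_q=1+y^2-\lambda yz+O(q^{-5/4})$ in this norm, so the local factor is
$1+O(q^{-1-\epsilon})$. By (\ref{Pp}), the factor at $p$ has norm $O(p^{1/2})$. This proves
(\ref{zbound}).

\subsubsection{The integral over $t$}
\begin{lemma}\label{lem-t}
We have
\begin{multline*}
\int_IW(t)L(\tfrac12+2it,f)Z(t)dt=c_f(p)\int_\R W(t)dt\\
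+O\Big(p^{1/2}T^{1+\epsilon}M\min\big\{\cJ^{1/2},\ M^{1/2}\cJ^{1/6}+(\cJ\cK)^{1/4}\big\}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
We have $W^{(\nu)}(t)\ll TM^{1-\nu}\sum_j(1+|2t+t_j^0|/M)^{-A}$. Hence
\begin{equation}\label{What}
\int_\R W(t)v^{2it}dt\ll TM^2(1+M|\log v|)^{-A}\qquad(v>0).
\end{equation}
Insert (\ref{factor}), and split its three $L$-factors by a smooth dyadic partition of unity
into the pieces
\[
\mathcal P_\nu(t)=\sum_{d_\nu}\alpha_\nu(d_\nu)\,d_\nu^{-(\nu+1)/2+2\nu it}\,\omega(d_\nu/D_\nu),
\qquad\nu=1,2,3 .
\]
Here $\omega$ is supported in $[\frac12,2]$, $\alpha_1=\alpha_3=1$, and
$\alpha_2(d)\ll d^\epsilon$ are the coefficients of $1/L(s,f)$. By (\ref{long}) and absolute
convergence, we may assume $a,D_\nu\le T^{O(1)}$ at a total cost $O(1)$. We expand
$L(\frac12+2it,f)$ by (\ref{long}), with summation variable $n$.

Put $F=D_1D_2^2D_3^3$. The product $\mathcal P=\mathcal P_1\mathcal P_2\mathcal P_3$ has the
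form
\begin{equation}\label{coef}
\mathcal P(t)=\sum_{m\le64F}c(m)m^{2it},\qquad\sum_m|c(m)|^2\ll F^{-1+\epsilon}.
\end{equation}
We call a block $(a,b,D_1,D_2,D_3)$ \emph{short} if $aF\le MT^{-\epsilon}$, and \emph{long}
otherwise.

In a short block, $am\ne bn$ implies $|\log(am/bn)|\gg T^\epsilon/M$. By (\ref{What}) only
the diagonal
\[
\mathfrak z(a,b)\sum_{am=bn}c(m)\lambda_f(n)n^{-1/2}\int_\R W(t)dt
\]
survives. For an arbitrary block, Cauchy's inequality and (\ref{coef}) bound the sum over
$am=bn$ by $(aF)^\epsilon F^{-1/2}$. By (\ref{zbound}), the diagonals of all the long blocks
may therefore be added at the cost $O(p^{1/2}T^{1+\epsilon}M^{3/2})$, which is acceptable.
The completed diagonal sum converges absolutely, and by multiplicativity it equals
$c_f(p)\int W$.

Now consider a long block, and let $\|\cdot\|_2$ be the norm of $L^2(I)$. By (\ref{What})
the terms with $n>128aF$ are negligible. So we may use either $L(\frac12+2it,f)$ itself or
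its part with $n\le128aF$. By the mean value theorem for Dirichlet polynomials, the latter
has norm $\ll T^\epsilon(aF)^{1/2}$. The block therefore contributes
\begin{equation}\label{block}
\ll|\mathfrak z(a,b)|\,T^{1+\epsilon}M\cdot\min(\cJ,aF)^{1/2}\|\mathcal P\|_2 .
\end{equation}
By (\ref{coef}) we have $\|\mathcal P\|_2^2\ll T^\epsilon(1+M/F)\ll T^{2\epsilon}a$. Together
with (\ref{zbound}), this gives the first bound in the minimum.

For the second bound we omit factors $T^\epsilon$. We have
\[
\sup|\mathcal P_\nu|\ll D_\nu^{(1-\nu)/2},\qquad
\|\mathcal P_\nu\|_2\ll D_\nu^{(1-\nu)/2}(1+M/D_\nu)^{1/2}.
\]
Mellin inversion and (\ref{zeta}) also give $\|\mathcal P_1\|_2\ll(\cK/D_1)^{1/2}$. With
$D=\max_\nu D_\nu$ it follows that
\[
\|\mathcal P\|_2\ll D_2^{-1/2}D_3^{-1}\min\big\{(1+M/D)^{1/2},(\cK/D_1)^{1/2}\big\}.
\]
If $D\le M$, this is $\ll M^{1/2}F^{-1/3}$, and we use
$\min(\cJ,aF)^{1/2}\le\cJ^{1/6}(aF)^{1/3}$. If $D>M$, the geometric mean of the two bounds
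gives $\|\mathcal P\|_2\ll(\cK/F)^{1/4}$, and we use $\min(\cJ,aF)^{1/2}\le(\cJ aF)^{1/4}$.
In either case the product of the last two factors in (\ref{block}) is
\[
\ll a^{1/3}\big(M^{1/2}\cJ^{1/6}+(\cJ\cK)^{1/4}\big).
\]
Summing by means of (\ref{zbound}) completes the proof.
\end{proof}

\subsubsection{Proof of (\ref{goal})}
We have $\mathcal S(h)=\frac\kappa{2\pi}\int W$ and
$\int_I|L(\frac12+2it,f)|dt\ll T^\epsilon(M\cJ)^{1/2}$. Thus (\ref{Emin}), (\ref{Emax}) and
Lemmas \ref{lem-B} and \ref{lem-t} give (\ref{goal}) with $R$ replaced by
\begin{multline*}
R'=\big(TM^{1/4}+(TM)^{3/4}\big)(M\cJ)^{1/2}\\
+TM\min\big\{\cJ^{1/2},M^{1/2}\cJ^{1/6}+(\cJ\cK)^{1/4}\big\}.
\end{multline*}
Clearly $R'\ll TM\cJ^{1/2}$. We now use $\cJ\ll T^\epsilon(M+T^{2/3})$. If $M\ge T^{4/9}$,
then $TM\cJ^{1/2}\ll T^{10/9+\epsilon}M^{3/2}$. If $M\le T^{4/9}$, then
\[
R'\ll T^\epsilon\big(T^{4/3}M^{3/4}+T^{10/9}M^{3/2}+T^{7/6}M\cK^{1/4}\big).
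\]
The third term is dominated by the first when $M\le T^{1/3}$, and by the second otherwise.
Hence $R'\ll T^\epsilon R$, and (\ref{goal}) follows.

\subsection{Estimation of the diagonal terms}\label{sec-diag}
We return to general $n_1,n_2\le T^{1-\delta}$ and $k\le T$. The diagonal terms in
(\ref{decomp}) are
\begin{align*}
\mathcal D^+&=\frac{\lambda_f(n_2)}{n_1\sqrt{n_2}}\,\mathcal M\big(hV^+(n_1^3T^{-2\eta},\cdot)\big),\\
\mathcal D^-&=i^k\frac{\lambda_f(n_1)}{n_2\sqrt{n_1}}\,\mathcal M\big(hV^-(n_2^3T^{2\eta},\cdot)\big).
\end{align*}
Both arguments lie in $[T^{-1},T^{3-\eta}]$. By Lemma \ref{lem-afe}(iii),
\begin{equation}\label{Dplus}
\mathcal D^+=\frac{\lambda_f(n_2)}{n_1\sqrt{n_2}}\mathcal M(h)+O(T^{-A}).
\end{equation}
By the same lemma, in $\mathcal D^-$ we may replace $V^-$ by
\[
\prod_j\frac{\Gamma(\frac k2+it_j)}{\Gamma(\frac k2-it_j)}=e^{i\Theta},\qquad
\frac{\partial\Theta}{\partial t_j}=\log\Big(\frac{k^2}4+t_j^2\Big)+O(T^{-1}),
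\]
where $\bmu=i(t_1,t_2,t_3)$.

Since $t_1+t_2+t_3=0$, the largest $|t_j|$ is the sum of the other two. So on each disc of
$\mathcal B$ there are indices $a,b$ with $|t_a|-|t_b|\gg T$. In the direction
$\bm e_a-\bm e_b$, the first derivative of $\Theta$ is $\gg1$, and the $\nu$-th derivative
is $\ll T^{1-\nu}$ for $\nu\ge2$. The amplitude $h\cdot\spec$ varies on the scale $M$.
Repeated integration by parts shows that $\mathcal D^-$ is negligible.

\subsection{Estimation of the other geometric terms}\label{sec-geom}
In the notation of (\ref{kuz}), put $u=m_1^2m_2$ and $v=m_1m_2^2$. The summation conditions
give the following identities for the arguments of the transforms:
\[
\begin{array}{lll}
\text{in }\Sigma_4:&\quad y^2=\dfrac{u\,n_1n_2^2}{D_1^3},&\quad|y|=\dfrac{v\,n_2}{n_1D_2^3};\\[3mm]
\text{in }\Sigma_5:&\quad|y|=\dfrac{u\,n_1}{n_2D_1^3},&\quad y^2=\dfrac{v\,n_1^2n_2}{D_2^3};\\[3mm]
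\text{in }\Sigma_l:&\quad|y_1^2y_2|=\dfrac{u\,n_1n_2^2}{D_1^3},&\quad|y_1y_2^2|=\dfrac{v\,n_1^2n_2}{D_2^3}.
\end{array}
\]
By section \ref{sec-test} we may assume that all variables are at most $T^{O(1)}$. So it
suffices to show that each transform is negligible.

In $\mathcal R^+$ we have $u\le X^+$, and the test function is admissible at scale $M$. We
use the first column and (\ref{lengths}). The quantities $y^2$ in $\Sigma_4$ and
$|y_1^2y_2|$ in $\Sigma_l$ are at most $T^{3+3\eta}n_2^3\le T^{6-3\eta}$. In $\Sigma_5$ we
have $|y|\le T^{3+3\eta}\le(TM)^3T^{-3\eta}$.

In $\mathcal R^-$ the two indices are interchanged, so that $v\le X^-$, and the test function
is admissible at scale $1$. We use the second column. In $\Sigma_4$ we have
$|y|\le T^{3-\eta}$. The quantities $y^2$ in $\Sigma_5$ and $|y_1y_2^2|$ in $\Sigma_l$ are at
most $T^{3-\eta}n_1^3\le T^{6-\eta}$.

Lemma \ref{lem-trunc} applies in all six cases, so $\mathcal R^\pm$ are negligible. Together
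with (\ref{decomp}) and section \ref{sec-diag}, this proves Theorem \ref{thm-exact}. With
(\ref{goal}) it proves Theorem \ref{thm-main}.\qed

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor-sharp}]
We have $c_f(p)>0$, so it suffices that $R$ be smaller than $TM^2$ by a power of $T$. In case
(a) this follows from the second expression for $R$. In the other two cases it suffices that
$\cJ\le M^{7/4}$, which is clear in case (c). In case (b), the integral of $\cJ$ over the
generic part of the annulus is $O(T_0^{2+\theta+\epsilon})$ by \cite{Go1982}. So
$\cJ>M^{7/4}$ only on a set of area $O(T_0^{2-\theta/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-det}]
Take a generic $\bmu^0$ with $T=\frac12k^{1+\epsilon}$, and take $\theta=\frac12$. Put
$X=k^{1+\epsilon/2}$, and let $\epsilon'$ be small in terms of $\epsilon$. We apply Theorem
\ref{thm-exact} to $f$ and to $f'$, with $(n_1,n_2)=(1,n)$ and $n\le2X$. By hypothesis, the
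two cuspidal sums differ by a negligible amount.

For $\tau\ll T$ the convexity bound gives $L(\frac12+i\tau,f)\ll T^{1/2+\epsilon'}$,
uniformly in $k$. With (\ref{edge}), (\ref{sieve}), (\ref{second}) and \cite{KS2003} this
yields
\[
\mathcal E_{\max}\ll n^{7/64}T^{2+\epsilon'}M^{3/2},\qquad
\mathcal E_{\min}\ll T^{3/2+\epsilon'}M^2 .
\]
Hence $\lambda_f(n)-\lambda_{f'}(n)\ll T^{-1/3}$ for all $n\le2X$, and so
\[
\Sigma:=\sum_{d,n}(\lambda_f(n)-\lambda_{f'}(n))^2V_0(d^2n/X)\ll XT^{-2/3}.
\]
The Dirichlet series attached to $\Sigma$ is
\[
L(s,f\otimes f)-2L(s,f\otimes f')+L(s,f'\otimes f').
\]
Suppose that $f\ne f'$. Then its residue at $s=1$ is
$L(1,\mathrm{Ad}^2f)+L(1,\mathrm{Ad}^2f')\gg k^{-\epsilon'}$ by \cite{HL1994}. The two forms
have the same weight, so on $\re s=\frac12$ the series is $\ll|s|^2k^{1/2+\epsilon'}$ by
convexity. Mellin inversion gives $\Sigma\gg Xk^{-\epsilon'}$, which is a contradiction for
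large $k$.
\end{proof}

\end{document}
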